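\documentclass[11pt,reqno]{article}
\usepackage{mathtools,amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sch}{\mathbf{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rvar}{\rho^{\mathrm{var}}}
\newcommand{\rent}{\rho^{\mathrm{ent}}}
\newcommand{\Jabs}{J_{\mathrm{abs}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}

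\title{Trickle-Down for Entropy: Optimal Bounds for Overlapping Blocks and Scans, with an Application to the $O(N)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a spin system in which the conditional dependence between pairs of sites is bounded by a nonnegative symmetric matrix $A$ with $\lambda_{\max}(A)<1$. Leake and Li showed that the Gaussian with covariance $(I-A)^{-1}$ has the smallest spectral gap among such systems, for dynamics that choose uniformly among disjoint blocks. Under the same hypothesis, we prove that this Gaussian is the worst case for overlapping blocks with arbitrary weights, for systematic scans, and for random sequences of updates.

We also prove all of these comparisons for \emph{relative entropy}, with the same optimal constants, when $A$ bounds the two-site hypercontractivity coefficients. This is a trickle-down theorem for entropy. It needs no bound on degrees, marginal probabilities, or the spin spaces.

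As an application, the $O(N)$ model with arbitrary external fields and $\theta=\|\Jabs\|_{\op}/N<1$ satisfies approximate tensorization of entropy, and every Shearer inequality, with the sharp constant $1-\theta$. A scan of the sites in any order contracts relative entropy by the factor $\theta^2$. We give further applications to sweeps on high-dimensional expanders and to general bounded interactions.
\end{abstract}

\section{Introduction}

A heat-bath Markov chain repeatedly erases part of a configuration and samples it again. Its progress can be measured by variance or by relative entropy. Variance leads to spectral gaps and is accessible through linear algebra. Entropy is harder to control, but it typically saves a factor of nearly $n$ in the mixing time of an $n$-site system, and it also governs concentration and hypercontractivity. For either functional, one would like to obtain a global estimate by examining only two sites at a time.

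\paragraph{Trickle-down for variance.}
For variance, such estimates go back to work on property (T) and on high-dimensional expanders, notably that of Kassabov \cite{Kas11} and Oppenheim \cite{Opp18}. Leake and Oveis Gharan \cite{LO25} recorded the two-site spectral data of a spin system in a matrix $A$. Guo and Zhang \cite{GZ26} and Chen and Liu \cite{CL26} then used the Bochner method to show that Glauber dynamics has gap at least $(1-\lambda_{\max}(A))/n$; see also \cite{BLO26}. Most recently, Leake and Li \cite{LL26} found the optimal bound for any marginal and any grouping of its sites into disjoint blocks. The arguments of \cite{GZ26,CL26,LL26} expand squares of operators on a Hilbert space, so they are specific to variance.

\paragraph{Entropy, overlaps, and scans.}
Entropy inequalities for weighted overlapping blocks have been obtained by other means: from spatial mixing \cite{CP21}, from spectral independence with bounded degrees and marginals \cite{BCC+22}, from curvature \cite{CS24}, and from stochastic localization \cite{CCP25}. For systematic scans, Blanca and Rafid \cite{BR26} recently deduced contraction from approximate tensorization. Their loss is quadratic in the maximum degree for variance and exponential in it for entropy.

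In this paper we prove a single comparison theorem that covers variance and entropy, overlapping blocks, and scans. Its quantitative input concerns only pairs of sites, and all of its constants are attained.

\subsection{Spin systems and block dynamics}

Let $V$ be a set of $n\ge2$ \textbf{sites}, each with a standard Borel space of spins, and let $X=(X_v)_{v\in V}$ have law $\mu$. A \textbf{pinning} $\tau$ fixes some of the spins, and $\mu^\tau$ denotes the conditional law of the others. Statements about pinnings are required only for almost every $\tau$. The \textbf{update} of a block $S\subseteq V$ is the operator
\[
E_Sf=\E_\mu[f\mid X_{V\setminus S}].
\]
A \textbf{schedule} is a finite sequence of blocks $\sch=(S_1,\dots,S_k)$, and we put $E_\sch=E_{S_k}\cdots E_{S_1}$. If the initial configuration has density $f$ with respect to $\mu$, then $E_\sch f$ is its density after $S_1,\dots,S_k$ have been resampled in this order. A \textbf{scan} is a schedule that lists every singleton once.

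Call $S$ \textbf{irreducible} if every $f\in L^2(\mu)$ fixed by all $E_v$ with $v\in S$ is fixed by $E_S$. Singletons are always irreducible, and all blocks are irreducible when $\mu$ is equivalent to a product measure. We say that $\mu$ is \textbf{connected} if $V$ is irreducible.

A \textbf{comparison matrix} is a symmetric $V\times V$ matrix $A=(a_{uv})$ with nonnegative entries, zero diagonal, and $\lambda_{\max}(A)<1$. We always write $M=I-A$, and $M_S$ denotes a principal submatrix. The result we strengthen is the following.

\begin{theorem}[Leake and Li \cite{LL26}]\label{thm:LL}
Let $\mu$ be connected and let $A$ be a comparison matrix. Suppose that for all $u\ne v$ and all pinnings of $V\setminus\{u,v\}$, the two-site Glauber dynamics has spectral gap at least $(1-a_{uv})/2$. Given $T=T_1\sqcup\dots\sqcup T_m\subseteq V$, put
\[
C=((M^{-1})_T)^{-1},\qquad D=\operatorname{blockdiag}(C_{T_1},\dots,C_{T_m}).
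\]
Then the chain on the marginal law of $X_T$ that resamples a uniformly chosen block $T_a$ has spectral gap at least $\lambda_{\min}(D^{-1/2}CD^{-1/2})/m$.
\end{theorem}

\paragraph{Two-site coefficients.}
Throughout, $\Phi$ is either $x^2$ or $x\log x$, and
\[
\Ent^\Phi(f)=\E\,\Phi(f)-\Phi(\E f).
\]
This is $\Var(f)$ in the first case, where we take $f\in L^2$. It is the entropy $\Ent(f)$ in the second, where we take $f\ge0$ with $f\log f$ integrable. For a pair $(Y,Y')$ with law $\nu$, let $\rho^\Phi_\nu(Y,Y')$ be the least $a\in[0,1]$ such that, for all $f=f(Y,Y')$,
\begin{equation}\label{eq:ribbon}
\frac{\Ent^\Phi(\E[f\mid Y])}{1+s}+\frac{\Ent^\Phi(\E[f\mid Y'])}{1+t}\le\Ent^\Phi(f)
\qquad\text{whenever } s,t>0,\ st\ge a^2.
\end{equation}
The value $a=1$ is always allowed, by Jensen's inequality. In the terminology of Beigi and Gohari \cite{BG18}, condition \eqref{eq:ribbon} says that the $\Phi$-ribbon of the pair contains that of a Gaussian pair with correlation $a$.

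We write $\rvar$ and $\rent$ for the two coefficients. The first is the maximal correlation, and $\rvar\le a$ holds exactly when the two-site Glauber gap is at least $(1-a)/2$ (Lemma~\ref{lem:var}). The second measures hypercontractivity \cite{AG76}. By the duality of \cite{CC09}, the bound $\rent\le a$ is the entropy form of
\begin{equation}\label{eq:hyper}
\E[g(Y)g'(Y')]\le\|g\|_{1+s}\|g'\|_{1+t}\qquad(st\ge a^2).
\end{equation}

\subsection{Main result: Gaussian comparison for all schedules}

Let $[M_S^{-1}]$ be the inverse of $M_S$, extended by zeros to a $V\times V$ matrix. Define the $n\times n$ matrices
\[
\Pi_S=I-M^{1/2}[M_S^{-1}]M^{1/2},\qquad \Pi_\sch=\Pi_{S_k}\cdots\Pi_{S_1}.
\]
Each $\Pi_S$ is an orthogonal projection. It describes how $E_S$ acts on linear functions of the Gaussian $N(0,M^{-1})$. We write
\[
\Ent^\Phi_S(f)=\Ent^\Phi(f)-\Ent^\Phi(E_Sf)
\]
for the average conditional variance, or entropy, of $f$ in the block $S$.

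\begin{theorem}\label{thm:main}
Let $\Phi$ be $x^2$ or $x\log x$, let $\mu$ be connected, and let $A$ be a comparison matrix. Suppose that
\begin{equation}\label{eq:local}
\rho^\Phi_{\mu^\tau}(X_u,X_v)\le a_{uv}
\end{equation}
for all $u\ne v$ and all pinnings $\tau$ of $V\setminus\{u,v\}$. Then the following hold for every $f$.
\begin{enumerate}
\item For all nonnegative weights $w=(w_S)_{S\subseteq V}$,
\[
\sum_Sw_S\Ent^\Phi_S(f)\ge\alpha(w)\Ent^\Phi(f),
\qquad \alpha(w)=\lambda_{\min}\Big(\sum_Sw_S(I-\Pi_S)\Big).
\]
\item For every finitely supported random schedule $\sch$ of irreducible blocks,
\[
\E_\sch\big[\Ent^\Phi(E_\sch f)\big]\le\big\|\E_\sch[\Pi_\sch^\top\Pi_\sch]\big\|_{\op}\,\Ent^\Phi(f).
\]
\end{enumerate}
For either choice of $\Phi$, the Gaussian $N(0,M^{-1})$ satisfies \eqref{eq:local} and attains these constants for every $w$ and every random schedule.
\end{theorem}

For $\Phi=x^2$, the hypotheses are exactly those of Theorem~\ref{thm:LL}. That theorem is the case of part~1 in which $w$ is uniform on the blocks $T_a\cup(V\setminus T)$; see Section~\ref{sec:proof-main}. If one keeps only the top eigenvalue of $A$, the bounds take a simple form.

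\begin{corollary}\label{cor:theta}
In the setting of Theorem~\ref{thm:main}, let $\theta=\lambda_{\max}(A)$ and $w_*=\min_v\sum_{S\ni v}w_S$. Then
\begin{equation}\label{eq:shearer}
\sum_Sw_S\Ent^\Phi_S(f)\ge(1-\theta)\,w_*\Ent^\Phi(f).
\end{equation}
Moreover, every schedule of irreducible blocks whose union is $V$, and in particular every scan, satisfies
\begin{equation}\label{eq:scan}
\Ent^\Phi(E_\sch f)\le\theta^2\Ent^\Phi(f).
\end{equation}
\end{corollary}

For entropy and $A=0$, inequality \eqref{eq:shearer} is Shearer's inequality. Caputo and Salez \cite{CS24} proved \eqref{eq:shearer} for the Gaussian free field itself.

\begin{remark}[The gain from overlaps]
One can treat some overlapping families by averaging Theorem~\ref{thm:LL} over partitions, but this loses an unbounded factor. Let $A$ be $\theta/2$ times the adjacency matrix of the $n$-cycle, let $L$ be a proper divisor of $n$, and give weight $1/L$ to every arc $S$ of length $L$. Averaging over the $L$ partitions into such arcs gives a constant of at most $\one^\top M\one/\one^\top D\one\le L(1-\theta)$. On the other hand, $\one$ is a positive eigenvector of the nonnegative matrix $\sum_Sw_SK_S$ of Section~\ref{sec:gauss}. This gives
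\[
\alpha(w)=(1-\theta)\frac{\one^\top M_S^{-1}\one}{L}\sim\frac{(L+1)(L+2)}{6}\,(1-\theta)\qquad(\theta\to1).
\]
\end{remark}

\begin{remark}[The entropic hypothesis]
Linearization gives $\rvar\le\rent$, and the difference can be large. A random incident point and line in the projective plane over $\mathbb F_q$ have $\rvar=\sqrt q/(q+1)$, while the indicator of a point shows that $(\rent)^2\ge1/2-o(1)$. So the entropy half of Theorem~\ref{thm:main} assumes more than Theorem~\ref{thm:LL}. This cannot be avoided if the conclusion is to hold under all pinnings, because part~1 for a two-site system is equivalent to \eqref{eq:local}.
\end{remark}

\subsection{Application: The $O(N)$ model}

Let $\omega$ be the uniform probability measure on $\bS^{N-1}$, where $N\ge2$. Given a symmetric matrix $J$ with zero diagonal and fields $h_x\in\R^N$, the $O(N)$ model is
\begin{equation}\label{eq:ON}
\mu(d\sigma)\propto\exp\Big(\frac12\sum_{x,y}J_{xy}\,\sigma_x\cdot\sigma_y+\sum_xh_x\cdot\sigma_x\Big)\prod_xd\omega(\sigma_x).
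\end{equation}
Put $\Jabs=(|J_{xy}|)$ and $\theta=\|\Jabs\|_{\op}/N$.

Bauerschmidt and Bodineau \cite{BB19} proved a logarithmic Sobolev inequality when the spectrum of $J$ has width less than $N$. Anari, Koehler, and Vuong \cite{AKV24} enlarged this range and obtained $O(n\log n)$ mixing. These criteria can exploit cancellations among the signs of $J$, but for bipartite ferromagnets they do not reach $\theta=1$. Leake and Li \cite{LL26} proved the spectral gap $(1-\theta)/n$ and an $O(n^2)$ mixing time for every $\theta<1$. They also indicated how entropic stability yields $O(n\log n)$ mixing, without specifying a constant. We show that entropy satisfies every one of the variance bounds with no loss in the constant.

\begin{theorem}\label{thm:ON}
If $\theta<1$, then for all external fields the measure \eqref{eq:ON} satisfies the hypotheses of Theorem~\ref{thm:main} with $\Phi=x\log x$ and $A=\Jabs/N$. In particular \eqref{eq:shearer} and \eqref{eq:scan} hold for entropy, and
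\begin{equation}\label{eq:AT}
(1-\theta)\Ent(f)\le\sum_{x\in V}\Ent_x(f).
\end{equation}
From any initial configuration, Glauber dynamics is within total variation distance $\delta\in(0,1)$ of $\mu$ after
\[
\Big\lceil n\log\frac{2n}{\delta}\Big\rceil+\Big\lceil\frac{n}{1-\theta}\log\frac{6nN}{\delta^2}\Big\rceil
\]
steps. After $k+1$ scans, in any orders, the distance is at most $\theta^k\sqrt{3nN/2}$.
\end{theorem}

The constant in \eqref{eq:AT} cannot be improved for any $N$ and $\theta$. To see this, take $J_{xy}=\theta N/n$ for $x\ne y$ and $h=0$, and let $g=\sum_xe\cdot\sigma_x$ for a unit vector $e$. The central limit theorem of \cite{KN16} gives $\Var(g)\ge(1-o(1))\,n/(N(1-\theta))$. The conditional variances of $g$ sum to at most $\sum_x\E(e\cdot\sigma_x)^2=n/N$. Now apply \eqref{eq:AT} to $1+\varepsilon g$ and let $\varepsilon\to0$, then $n\to\infty$.

\subsection{Applications in high-dimensional expanders}

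A finite spin system is a weighted partite complex, and \eqref{eq:local} is a condition on its links of codimension two.

\paragraph{Sequential sweeps.}
Alev and Parzanchevski \cite{AP23} bound the second singular value of a scan using expansion in links of every codimension. By \eqref{eq:scan}, this singular value is at most $\lambda_{\max}(A)$ for every order of the sites, and only codimension two has to be examined. For complete flags in $\mathbb F_q^d$, one may take $A$ to be $\sqrt q/(q+1)$ times the adjacency matrix of a path \cite{LL26}. Every sweep of the ranks therefore has second singular value less than $2\sqrt q/(q+1)$.

\paragraph{Hypercontractive swap walks.}
Let $T_1,T_2$ be disjoint. Apply part~1 to the blocks $V\setminus T_1$ and $V\setminus T_2$ with weights $1/(1+s)$ and $1/(1+t)$. Together with Lemma~\ref{lem:var} and the proof of Corollary~\ref{cor:theta}, this gives
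\[
\rho^\Phi_\mu(X_{T_1},X_{T_2})\le\|\Pi_{V\setminus T_1}\Pi_{V\setminus T_2}\|_{\op}\le\lambda_{\max}(A).
\]
For variance this is the swap-walk bound of \cite{LL26}. For entropy it says that the swap walk satisfies \eqref{eq:hyper} with the same constant, whatever the sizes of $T_1$ and $T_2$.

\paragraph{Coxeter complexes.}
Equality also occurs in finite systems. Let $(W,V)$ be a finite Coxeter system with labels $m_{uv}$, let $g\in W$ be uniform, and put $X_v=gW_{V\setminus\{v\}}$. Then $E_S$ averages over the parabolic subgroup $W_S$, and every block is irreducible. The two-site links are $2m_{uv}$-cycles, so $\rvar=\cos(\pi/m_{uv})$. With this choice of $A$, the matrix $M$ is the Gram matrix of the simple roots, and $\Pi_S$ is the average of $W_S$ in the reflection representation. Hence the variance bounds of Theorem~\ref{thm:main} are attained by matrix coefficients of that representation. In particular, it determines the spectral gap of every weighted shuffle by standard parabolic subgroups. For single generators with equal weights, this is due to Kassabov \cite{Kas11}.

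\subsection{Application: Bounded interactions}

Let $\mu\propto e^{\mathcal H}\prod_v\pi_v$, where the $\pi_v$ are arbitrary probability measures and $\mathcal H$ is bounded and measurable. Define
\[
\Delta_{uv}=\sup\big|\mathcal H(x,y,\tau)-\mathcal H(x',y,\tau)-\mathcal H(x,y',\tau)+\mathcal H(x',y',\tau)\big|,
\]
where $x,x'$ are spins at $u$, $y,y'$ are spins at $v$, and $\tau$ lists the remaining spins.

\begin{theorem}\label{thm:bounded}
Let $a_{uv}=\tanh(\Delta_{uv}/4)$ for $u\ne v$ and $a_{uu}=0$. If $\lambda_{\max}(A)<1$, then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:theta} hold for entropy.
\end{theorem}

For the Ising model, $a_{uv}=\tanh|J_{uv}|$. Entropy tensorization under weak dependence was studied in \cite{CMT15,Mar19}, and Shearer inequalities for pair interactions on finite spin spaces in \cite{CCP25}. Theorem~\ref{thm:bounded} allows many-body interactions on arbitrary spin spaces, and it includes scans. For particular models other methods reach further: for the Ising model on a graph, \cite{CCP25} proves a Shearer inequality up to the tree-uniqueness threshold.

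\subsection{Technical Overview}

We study the set function $\Lambda_f(T)=\Ent^\Phi(\E[f\mid X_T])$. For a product measure it is supermodular, which is the reason behind Shearer's inequality. The proof shows that a deformed supermodularity survives under \eqref{eq:local}.

\paragraph{Trickling down.}
The hypothesis is a family of linear inequalities among the values of $\Lambda_f$ on the top squares $\{V,V-i,V-j,V-i-j\}$ of the Boolean lattice. We move these inequalities down to every square, with $a_{ij}$ replaced by a Gaussian partial correlation. For variance, this is Kassabov's induction on angles between subspaces \cite{Kas11}. For entropy there are no such angles. Instead we bound each of the three marginal coefficients of a triple in terms of the other two, in the spirit of Oppenheim's self-bounding argument \cite{Opp18}, and close the loop by a continuity argument.

\paragraph{Certificates.}
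The Gaussian system supplies a cone in $\R^n$ that is preserved by all the $\Pi_S$. Each interior point $x$ determines a triangulation of this cone. The square inequalities imply that the piecewise linear extension of $\Lambda_f$ is concave. For $A=0$ and $x=\one$ this is the Lov\'asz extension \cite{Lov83}, and its supergradients come from Edmonds' greedy algorithm \cite{Edm70}. We show that a supergradient $u$ can be carried along any schedule, so that
\[
\Ent^\Phi(f)=\langle u,x\rangle\qquad\text{and}\qquad\Ent^\Phi(E_\sch f)\le\langle\Pi_\sch u,\Pi_\sch x\rangle .
\]
Taking $x$ to be an approximate Perron vector finishes the proof.

\paragraph{The $O(N)$ model.}
Leake and Li bound the first-order change in the mean of a spin when its law is tilted by a Lipschitz function. Hypercontractivity calls for the same bound for tilts of any size. We follow the mean along concentric spheres, where it solves a perturbed Riccati equation, and apply a barrier argument.

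\section{Preliminaries}

\subsection{Variance and entropy}

Let $\mathcal D=\R$ if $\Phi=x^2$, and $\mathcal D=(0,\infty)$ if $\Phi=x\log x$.

\begin{fact}[Truncation]\label{fact:trunc}
Consider an inequality $\sum_kc_k\Ent^\Phi(Q_kf)\le c\Ent^\Phi(f)$, where the sum is finite, $c_k\ge0$, and each $Q_k$ is a product of conditional expectations. If it holds whenever $f$ takes values in a compact subinterval of $\mathcal D$, then it holds for all $f$.
\end{fact}
\begin{proof}
Truncate $f$ to compact intervals increasing to $\mathcal D$. The right side converges by dominated convergence. The truncations and their images under $Q_k$ converge in $L^1$. As $\Phi$ is bounded below, Fatou's lemma along a subsequence handles the left side.
\end{proof}

\begin{lemma}\label{lem:var}
If $P,Q$ are orthogonal projections and $s,t>0$ satisfy $st\ge\|PQ\|_{\op}^2$, then
\[
\frac{P}{1+s}+\frac{Q}{1+t}\preceq I.
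\]
Consequently $\rvar$ is the maximal correlation, and $\rvar\le a$ if and only if the two-site Glauber gap is at least $(1-a)/2$.
\end{lemma}
\begin{proof}
Put $g_1=Pf/(1+s)$, $g_2=Qf/(1+t)$, and $g=g_1+g_2$. Since $2\langle g_1,g_2\rangle\le s\|g_1\|^2+t\|g_2\|^2$, we have
\[
\|g\|^2\le(1+s)\|g_1\|^2+(1+t)\|g_2\|^2=\langle f,g\rangle.
\]
Hence $\|g\|\le\|f\|$ and $\langle f,g\rangle\le\|f\|^2$, which is the first claim.

Now let $P,Q$ be the two conditional expectations, restricted to mean-zero functions. Then $\|PQ\|_{\op}$ is the maximal correlation $\rho$, so $\rvar\le\rho$. Taking $s=t=a$ in \eqref{eq:ribbon} (as a limit if $a=0$) shows that the gap is at least $(1-\rvar)/2$. Finally, a gap of at least $(1-a)/2$ implies $\rho\le a$. Indeed, for unit vectors $p\in\ran P$ and $q\in\ran Q$, the Rayleigh quotient of $P+Q$ at $p+q$ is at least $1+\langle p,q\rangle$.
\end{proof}

\begin{fact}\label{fact:dual}
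If \eqref{eq:hyper} holds for all $g,g'$ that are bounded above and away from zero, and all $s,t>0$ with $st>a^2$, then $\rent\le a$.
\end{fact}
\begin{proof}
By homogeneity and Fact~\ref{fact:trunc}, we may assume that $\E f=1$ and $\log f$ is bounded. Take $g=\E[f\mid Y]^{1/(1+s)}$ and $g'=\E[f\mid Y']^{1/(1+t)}$, so that $\E[gg']\le1$. The Gibbs variational principle gives $\Ent(f)\ge\E[f\log(gg')]$, which is \eqref{eq:ribbon}. The case $st=a^2$ follows by continuity.
\end{proof}

\subsection{A criterion for hypercontractivity}

Both of our entropy applications use the next lemma. Its proof is the nonlinear power method of Boyd \cite{Boy74}, which was combined with Birkhoff's contraction theorem in \cite{GHT21}. The idea of proving entropy inequalities by contracting the Lipschitz constant of $\log f$ appears in \cite{CMS25,CS24}.

\begin{lemma}\label{lem:criterion}
Let $Kg(y)=\E[g(Y')\mid Y=y]$ and $K^*g(y')=\E[g(Y)\mid Y'=y']$ be given by Markov kernels. Suppose that the bounded measurable functions on each of the two spaces carry a seminorm $[\,\cdot\,]$, possibly infinite, with $\osc\varphi\le C_0[\varphi]$ for some constant $C_0$. Suppose also that $\log Ke^\psi$ and $\log K^*e^\varphi$ have finite seminorm for all bounded $\psi,\varphi$, and that
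\[
[\log Ke^\psi]\le a[\psi],\qquad[\log K^*e^\varphi]\le a[\varphi]
\]
whenever $[\psi]$ and $[\varphi]$ are finite. Then $\rent(Y,Y')\le a$.
\end{lemma}
\begin{proof}
Fix $st>a^2$, and for bounded $\varphi,\psi$ set
\[
\mathcal R(\varphi,\psi)=\frac{\E\,e^{\varphi(Y)+\psi(Y')}}{\|e^\varphi\|_{1+s}\|e^\psi\|_{1+t}}\le e^{\osc\varphi+\osc\psi}.
\]
By the equality case of H\"older's inequality, $\mathcal R$ does not decrease when $\varphi$ is replaced by $s^{-1}\log Ke^\psi$. The same is true when $\psi$ is replaced by $t^{-1}\log K^*e^\varphi$. Alternate these replacements. The seminorms are finite after one round, and each later round multiplies them by at most $a^2/(st)<1$. The oscillations therefore tend to zero, so the initial value of $\mathcal R$ was at most $1$. Now apply Fact~\ref{fact:dual}.
\end{proof}

\subsection{Gaussian geometry}\label{sec:gauss}

Put $\xi_j=M^{-1/2}e_j$. The Gram matrix of these vectors is $M^{-1}$, the covariance of $Z\sim N(0,M^{-1})$. Let $P_T$ be the orthogonal projection onto $\operatorname{span}\{\xi_j:j\in T\}$. Since $I-\Pi_S$ projects onto $\operatorname{span}\{M^{1/2}e_i:i\in S\}$, we have
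\[
\Pi_S=P_{V\setminus S}.
\]
By the \emph{coordinates} and \emph{support} of a vector we mean those in the basis $(\xi_j)$. Let $\cC$ be the cone of vectors with nonnegative coordinates, and let $\cC^\circ$ be its interior. We abbreviate $T\cup\{i\}$ to $T+i$.

\begin{lemma}\label{lem:cone}
The matrix $K_S=M^{-1/2}\Pi_SM^{1/2}=I-[M_S^{-1}]M$ is entrywise nonnegative. Each $P_T$ preserves $\cC$. If $x\in\cC^\circ$, then $P_Tx$ has support exactly $T$.
\end{lemma}
\begin{proof}
Let $T=V\setminus S$. In the decomposition $V=S\sqcup T$,
\[
K_S=\begin{pmatrix}0&M_S^{-1}A_{ST}\\0&I\end{pmatrix},
\]
and $M_S^{-1}=\sum_{k\ge0}A_S^k$ is nonnegative. The remaining claims follow because $\Pi_SM^{-1/2}y=M^{-1/2}K_S^\top y$.
\end{proof}

\paragraph{Partial correlations.}
For distinct $i,j\notin T$, let $r_{ij|T}$ be the correlation of $Z_i$ and $Z_j$ given $Z_T$. It is the cosine of the angle between $(I-P_T)\xi_i$ and $(I-P_T)\xi_j$. It also equals $-C_{ij}/\sqrt{C_{ii}C_{jj}}$, where $U=T+i+j$, $R=V\setminus U$, and
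\[
C=((M^{-1})_U)^{-1}=M_U-A_{UR}M_R^{-1}A_{RU}.
\]
In particular, $r_{ij|T}=a_{ij}$ when $U=V$, and $0<r_{ij|T}<1$ whenever $a_{ij}>0$. We also use the classical recursion
\begin{equation}\label{eq:partial}
r_{ij|T}=r_{ik|T}\,r_{jk|T}+r_{ij|T+k}\sqrt{(1-r_{ik|T}^2)(1-r_{jk|T}^2)} .
\end{equation}

\section{Trickle-Down, Certificates, and the Proof of Theorem~\ref{thm:main}}

In this section we assume the hypotheses of Theorem~\ref{thm:main}. We begin with three sites in Section~\ref{sec:three}. Section~\ref{sec:general} states the main technical result, Theorem~\ref{thm:cert}, which we prove in Section~\ref{sec:proof-cert} and apply in Section~\ref{sec:proof-main}.

We make two reductions. First, a small increase of the off-diagonal entries of $A$ preserves the hypotheses, and all the constants depend continuously on $A$. So we assume that $a_{ij}>0$ for all $i\ne j$. Second, by Fact~\ref{fact:trunc}, we may fix a nondegenerate compact interval $\mathcal I\subset\mathcal D$ and consider only $\mathcal I$-valued functions. We call these \emph{test functions}. They are closed under conditional expectation.

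To avoid assuming that intermediate pinnings are connected, let $\mathcal F_i$ be the $\mu$-completion of $\sigma(X_{V\setminus\{i\}})$, and define
\[
\cG_T=\bigcap_{i\notin T}\mathcal F_i,\qquad f_T=\E[f\mid\cG_T],\qquad\Lambda_f(T)=\Ent^\Phi(f_T).
\]
Here $\cG_V$ is the full $\sigma$-algebra. We have $\cG_T\cap\cG_{T'}=\cG_{T\cap T'}$ and $\sigma(X_T)\subseteq\cG_T$. The function $\Lambda_f$ is nondecreasing, and connectedness gives $\Lambda_f(\varnothing)=0$. Put $\tilde E_Sf=f_{V\setminus S}$, so that $\tilde E_S=E_S$ when $S$ is irreducible.

For distinct $i,j\notin T$, let $\rho_{ij|T}$ be the least $a\in[0,1]$ such that
\begin{equation}\label{eq:square}
\frac{\Lambda_f(T+i)-\Lambda_f(T)}{1+s}+\frac{\Lambda_f(T+j)-\Lambda_f(T)}{1+t}\le\Lambda_f(T+i+j)-\Lambda_f(T)
\end{equation}
for all test functions $f$ and all $s,t>0$ with $st\ge a^2$. When $a>0$, it suffices to check $st=a^2$.

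\subsection{Three sites}\label{sec:three}

Fix $T$ and three sites outside it, which we name $1,2,3$. Given a test function $f$, write $\Lambda_{1}=\Lambda_f(T+1)-\Lambda_f(T)$, $\Lambda_{12}=\Lambda_f(T+1+2)-\Lambda_f(T)$, and so on.

\begin{lemma}[Three-site lemma]\label{lem:three}
Let $B=(b_{ij})$ be a $3\times3$ comparison matrix with positive off-diagonal entries. Suppose that $\rho_{ij|T+k}\le b_{ij}$ whenever $\{i,j,k\}=\{1,2,3\}$. Then $\rho_{ij|T}$ is at most the correlation between coordinates $i$ and $j$ of $N(0,(I-B)^{-1})$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{\max}(B)$, and let $v$ be a positive unit eigenvector for $\lambda$. For $s,t>0$ we write $\beta=1/(1+s)$ and $\gamma=1/(1+t)$, so that
\begin{equation}\label{eq:betagamma}
\beta+\gamma-1=\beta\gamma(1-st).
\end{equation}

\smallskip
\emph{Step 1: $\rho_{ij|T}<1$.}
We first obtain a Poincar\'e inequality by the Bochner argument of \cite{GZ26,CL26}. On $L^2(\cG_{T+1+2+3})$, define the projections
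\[
L_ig=g-g_{T+j+k},\qquad N_{ij}g=g-g_{T+k}.
\]
If $c$ is interior to $\mathcal I$ and $g$ is bounded, then $\Lambda_{c+\varepsilon g}(U)=\frac12\varepsilon^2\Phi''(c)\Var(g_U)+o(\varepsilon^2)$. The hypothesis therefore gives
\[
\beta L_i+\gamma L_j\succeq(\beta+\gamma-1)N_{ij}\qquad(st=b_{ij}^2).
\]
The left side vanishes on $\ker N_{ij}$, so $(\beta L_i+\gamma L_j)^2\succeq(\beta+\gamma-1)(\beta L_i+\gamma L_j)$. Expanding yields
\[
L_iL_j+L_jL_i\succeq-tL_i-sL_j .
\]
Choose $t=b_{ij}v_j/v_i$ and $s=b_{ij}v_i/v_j$, and sum over the three pairs. For $L=L_1+L_2+L_3$ we get $L^2\succeq(1-\lambda)L$. Since $\ker L=L^2(\cG_T)$, the spectral theorem gives
\begin{equation}\label{eq:poincare}
(1-\lambda)\|g-g_T\|_2^2\le\sum_i\|L_ig\|_2^2 .
\end{equation}

Let $f$ be a test function and $U\subseteq U'$. By Taylor's formula, $\Lambda_f(U')-\Lambda_f(U)$ lies between $\frac12\min_{\mathcal I}\Phi''$ and $\frac12\max_{\mathcal I}\Phi''$ times $\|f_{U'}-f_U\|_2^2$. Apply \eqref{eq:poincare} to $g=f_{T+1+2}$, for which $L_3g=0$. We obtain
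\[
\eta\Lambda_{12}\le(\Lambda_{12}-\Lambda_1)+(\Lambda_{12}-\Lambda_2),
\qquad\eta=(1-\lambda)\frac{\min_{\mathcal I}\Phi''}{\max_{\mathcal I}\Phi''}\in(0,1).
\]
If $st=1-\eta$, then \eqref{eq:betagamma} gives
\[
\beta(\Lambda_{12}-\Lambda_1)+\gamma(\Lambda_{12}-\Lambda_2)\ge\beta\gamma\eta\Lambda_{12}=(\beta+\gamma-1)\Lambda_{12}.
\]
This is \eqref{eq:square}, so $\rho_{12|T}\le\sqrt{1-\eta}$. The other pairs are treated in the same way.

\smallskip
\emph{Step 2: a recursive bound.}
Let $c_1,c_2,b\in(0,1)$ and $d_i=\sqrt{1-c_i^2}$, and assume that
\begin{equation}\label{eq:sign}
c_2d_1>bc_1d_2,\qquad c_1d_2>bc_2d_1 .
\end{equation}
We claim that
\begin{equation}\label{eq:recursion}
\rho_{13|T}\le c_1,\quad\rho_{23|T}\le c_2,\quad\rho_{12|T+3}\le b
\quad\Longrightarrow\quad\rho_{12|T}\le c:=c_1c_2+bd_1d_2 .
\end{equation}
For $\zeta>0$ set
\[
p=1+\frac{\zeta bd_2}{d_1},\qquad q=1+\frac{bd_1}{\zeta d_2},\qquad r=1+\frac{\zeta c_2}{c_1},\qquad r'=1+\frac{c_1}{\zeta c_2}.
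\]
Then $(p-1)(q-1)=b^2$ and $1/r+1/r'=1$. Also $r>p$ and $r'>q$, by \eqref{eq:sign}.

Replacing $f$ by $f_{T+1+2}$ does not change $\Lambda_1$, $\Lambda_2$, or $\Lambda_{12}$. We may thus assume $\Lambda_{123}=\Lambda_{12}$. The bound on $\rho_{12|T+3}$ gives
\begin{align*}
\Lambda_{12}&\ge\Lambda_3+\frac{\Lambda_{13}-\Lambda_3}{p}+\frac{\Lambda_{23}-\Lambda_3}{q}\\
&=\frac1p\Big(\Lambda_{13}-\frac{r-p}{r}\Lambda_3\Big)+\frac1q\Big(\Lambda_{23}-\frac{r'-q}{r'}\Lambda_3\Big).
\end{align*}
Use $\rho_{13|T}\le c_1$ with $t=p/(r-p)$ and $s=c_1^2/t$. The first term is then at least
\[
\frac{\Lambda_1}{p(1+s)}=\frac{\Lambda_1}{d_1^2p+c_1^2r}=\frac{\Lambda_1}{1+\zeta c}.
\]
Likewise, the second term is at least $\Lambda_2/(d_2^2q+c_2^2r')=\Lambda_2/(1+c/\zeta)$. Since $\zeta$ is arbitrary, \eqref{eq:recursion} follows.

\smallskip
\emph{Step 3: continuity.}
For $z\in[1,1/\lambda)$, let $c_{ij}(z)\in(0,1)$ be the correlations of the covariance matrix $(I-zB)^{-1}$. As $z\uparrow1/\lambda$, we have $(1-z\lambda)(I-zB)^{-1}\to vv^\top$, and so $c_{ij}(z)\to1$. By Step~1 and continuity, there is a least $z\in[1,1/\lambda)$ such that $\rho_{ij|T}\le c_{ij}(z)$ for all three pairs. We must show that $z=1$.

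Write $c_{ij}=c_{ij}(z)$ and $d_{ij}=\sqrt{1-c_{ij}^2}$. For this Gaussian triple, \eqref{eq:partial} reads $c_{ij}=c_{ik}c_{jk}+zb_{ij}d_{ik}d_{jk}$. Applying it first to $c_{23}$ and then to $c_{12}$, we find
\[
0<c_{23}-c_{12}c_{13}=d_{13}\big(c_{23}d_{13}-zb_{12}c_{13}d_{23}\big).
\]
The same holds with $1$ and $2$ exchanged. Thus \eqref{eq:sign} holds for $c_1=c_{13}$, $c_2=c_{23}$, and $b=b_{12}$. If $z>1$, then \eqref{eq:recursion} gives
\[
\rho_{12|T}\le c_{13}c_{23}+b_{12}d_{13}d_{23}<c_{12},
\]
and similarly for the other two pairs. Three strict inequalities persist when $z$ is slightly decreased, which contradicts minimality.
\end{proof}

The constant $\eta$ depends on $\mathcal I$, but it serves only to start the continuity argument. The conclusion of the lemma does not depend on $\mathcal I$.

\subsection{General result}\label{sec:general}

\begin{proposition}[Trickle-down]\label{prop:trickle}
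For all $T\subseteq V$ and distinct $i,j\notin T$, we have $\rho_{ij|T}\le r_{ij|T}$.
\end{proposition}
\begin{proof}
We use downward induction on $|T|$. Suppose first that $T+i+j=V$. Let $st=a_{ij}^2$, and define $\beta,\gamma$ as above. Averaging \eqref{eq:ribbon} over the pinnings of $T$ gives
\[
\beta\Lambda_f(T+i)+\gamma\Lambda_f(T+j)\le\Lambda_f(V)+(\beta+\gamma-1)\Ent^\Phi(\E[f\mid X_T]).
\]
Here $\beta+\gamma-1>0$ by \eqref{eq:betagamma}, and the last entropy is at most $\Lambda_f(T)$. This proves \eqref{eq:square} with $a=a_{ij}=r_{ij|T}$.

Otherwise, choose $k\notin T+i+j$. Let $B$ be the $3\times3$ matrix with zero diagonal and off-diagonal entries $r_{ij|T+k}$, $r_{ik|T+j}$, $r_{jk|T+i}$, all of which are positive. After a positive diagonal rescaling, $I-B$ is the inverse covariance of $(Z_i,Z_j,Z_k)$ given $Z_T$. Hence $B$ is a comparison matrix, and the $(i,j)$ correlation of $(I-B)^{-1}$ is $r_{ij|T}$. The induction hypothesis and Lemma~\ref{lem:three} complete the proof.
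\end{proof}

From now on we use $\mu$ only through Proposition~\ref{prop:trickle}. The next theorem bounds the entropies along all schedules at once by a bilinear expression in $\R^n$.

\begin{theorem}\label{thm:cert}
For every test function $f$ and every $x\in\cC^\circ$, there is $u\in\R^n$ such that $\langle u,\cdot\rangle\ge0$ on $\cC$,
\[
\Ent^\Phi(f)=\langle u,x\rangle,\qquad\text{and}\qquad
\Ent^\Phi(\tilde E_\sch f)\le\langle\Pi_\sch u,\Pi_\sch x\rangle\quad\text{for every schedule }\sch.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cert}}\label{sec:proof-cert}

Say that $u\in\R^n$ \textbf{certifies} the pair $(f,x)$ if
\[
\Lambda_f(T)\le\langle u,P_Tx\rangle\qquad\text{for all }T\subseteq V.
\]
We first construct certificates and then follow them through an update. Write $p_T=P_Tx$.

\paragraph{Triangulating the cone.}
Every $z\in\cC$ has a unique representation
\begin{equation}\label{eq:chain}
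z=\sum_Tc_Tp_T,
\end{equation}
in which $T$ runs over a chain of nonempty sets and all $c_T>0$. Indeed, by Lemma~\ref{lem:cone}, the largest set $T$ must be the support of $z$. Its coefficient must be the unique $c>0$ for which $z-cp_T$ lies in $\cC$ and has smaller support. Existence and uniqueness follow by induction on the size of the support.

For a maximal chain $\cT=\{T_1\subset\dots\subset T_n=V\}$, the vectors $p_{T_k}$ have strictly increasing supports and so form a basis. Let $\cC_\cT$ be the closed cone that they generate. By uniqueness, $z\in\cC_\cT$ if and only if the chain of $z$ is contained in $\cT$. Define the \textbf{greedy vector} $u_\cT$ of $(f,x)$ by
\begin{equation}\label{eq:greedy}
\langle u_\cT,p_T\rangle=\Lambda_f(T)\qquad(T\in\cT).
\end{equation}
This equation also holds for $T=\varnothing$, where both sides vanish.

\paragraph{Crossing a wall.}
Fix $T$ and distinct $i,j\notin T$, and put $r=r_{ij|T}$. Let $\eta_i,\eta_j$ be the unit vectors along $(I-P_T)\xi_i$ and $(I-P_T)\xi_j$, so that $\langle\eta_i,\eta_j\rangle=r$. By Lemma~\ref{lem:cone},
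\[
p_{T+i+j}-p_T=(I-P_T)p_{T+i+j}=y_i\eta_i+y_j\eta_j\qquad\text{with }y_i,y_j>0.
\]
The projection of this vector onto $\eta_i$ is $p_{T+i}-p_T=(y_i+ry_j)\eta_i$, and similarly for $j$. Therefore
\[
\frac{p_{T+i}-p_T}{1+s}+\frac{p_{T+j}-p_T}{1+t}=p_{T+i+j}-p_T,\qquad s=\frac{ry_j}{y_i},\quad t=\frac{ry_i}{y_j}.
\]
Since $st=r^2$, Proposition~\ref{prop:trickle} gives \eqref{eq:square} with these same coefficients. Comparing the two relations, we obtain
\begin{equation}\label{eq:wall}
\Lambda_f(T+j)\le\langle u_\cT,p_{T+j}\rangle\qquad\text{whenever }T,\ T+i,\ T+i+j\in\cT\cup\{\varnothing\}.
\end{equation}

\paragraph{Greedy vectors are certificates.}
Using \eqref{eq:chain}, define $\hat\Lambda(z)=\sum_Tc_T\Lambda_f(T)$. On $\cC_\cT$ this equals $\langle u_\cT,z\rangle$. These finitely many closed cones cover $\cC$, so $\hat\Lambda$ is continuous. We claim that it is concave.

The points whose chain has at most $n-2$ members lie in finitely many subspaces of codimension two. By continuity, it is enough to prove concavity along segments in $\cC^\circ$ that avoid these subspaces. This can be checked near each point $z$ of the segment. The chain of $z$ contains $V$. If it has $n$ members, then $\hat\Lambda$ is linear near $z$.

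If it has $n-1$ members, then it has exactly two maximal extensions, say $\cT\ni T+i$ and $\cT'\ni T+j$. The cones $\cC_\cT$ and $\cC_{\cT'}$ cover a neighborhood of $z$. The form $\langle u_\cT-u_{\cT'},\cdot\rangle$ vanishes on their common generators. By \eqref{eq:wall}, it is nonnegative at $p_{T+j}$ and nonpositive at $p_{T+i}$. Hence
\[
\hat\Lambda=\min\{\langle u_\cT,\cdot\rangle,\langle u_{\cT'},\cdot\rangle\}\qquad\text{on }\cC_\cT\cup\cC_{\cT'},
\]
which proves the claim.

A linear function that agrees with a concave function on an open set dominates it on its whole domain. As $\hat\Lambda(p_T)=\Lambda_f(T)$ for every $T$, we conclude that \emph{every greedy vector of $(f,x)$ certifies $(f,x)$}. This holds for all test functions $f$ and all $x\in\cC^\circ$.

\paragraph{Updating a certificate.}
Suppose that $u$ certifies $(f,x)$. Let $U\subseteq V$, and let $x'\in\cC^\circ$ satisfy $P_Ux'=P_Ux$. We claim that
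\begin{equation}\label{eq:update}
P_Uu\ \text{ certifies }\ (f_U,x').
\end{equation}
Put $g=f_U$. For $R\subseteq U$ we have $\Lambda_g(R)=\Lambda_f(R)$ and $P_Rx'=P_Rx$. For $R\supseteq U$ we have $\Lambda_g(R)=\Lambda_g(U)$.

Fix $T\subseteq V$. The vector $z=P_UP_Tx'$ lies in $\cC$ and is supported in $U$. So \eqref{eq:chain}, with base point $x'$, expresses it as $z=\sum_Rc_RP_Rx'$ over a chain of subsets of $U$. Extend this chain to a maximal chain $\cT$ with $U\in\cT\cup\{\varnothing\}$, and let $v$ be the corresponding greedy vector of $(g,x')$.

Every $R\in\cT$ is comparable with $U$, and hence
\[
\langle P_Uv,P_Rx'\rangle=\langle v,P_{R\cap U}x'\rangle=\Lambda_g(R\cap U)=\Lambda_g(R).
\]
Thus $P_Uv$ solves the equations that define $v$, so $P_Uv=v$. Since $v$ certifies $(g,x')$ and $u$ certifies $(f,x)$,
\[
\Lambda_g(T)\le\langle v,P_Tx'\rangle=\langle v,z\rangle=\sum_Rc_R\Lambda_f(R)
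\le\sum_Rc_R\langle u,P_Rx\rangle=\langle u,z\rangle=\langle P_Uu,P_Tx'\rangle .
\]
This proves \eqref{eq:update}.

\paragraph{Back to the schedules.}
Let $u$ be any greedy vector of $(f,x)$. Taking $T=V$ in \eqref{eq:greedy} gives $\langle u,x\rangle=\Ent^\Phi(f)$. On $\cC$ we have $\langle u,\cdot\rangle\ge\hat\Lambda\ge0$.

For $\varepsilon\in(0,1)$, the map $\Pi_S^\varepsilon=(1-\varepsilon)\Pi_S+\varepsilon I$ preserves $\cC^\circ$ and satisfies $\Pi_S\Pi_S^\varepsilon=\Pi_S$. Apply \eqref{eq:update} once for each block $S$ of $\sch$, with $U=V\setminus S$. It follows that $\Pi_\sch u$ certifies $(\tilde E_\sch f,\ \Pi^\varepsilon_{S_k}\cdots\Pi^\varepsilon_{S_1}x)$. Taking $T=V$ and letting $\varepsilon\to0$ proves Theorem~\ref{thm:cert}. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:theta}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
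Let $\sch$ be any finitely supported random schedule, and put $Q=\E_\sch[\Pi_\sch^\top\Pi_\sch]$. Each $\Pi_S$ is symmetric and preserves $\cC$, so $Q$ preserves $\cC$. Fix $\lambda>\|Q\|_{\op}$ and $x_0\in\cC^\circ$, and set
\[
x=\sum_{k\ge0}\lambda^{-k}Q^kx_0\in\cC^\circ .
\]
Then $\lambda x-Qx=\lambda x_0\in\cC$. With $u$ as in Theorem~\ref{thm:cert},
\begin{equation}\label{eq:final}
\E_\sch\big[\Ent^\Phi(\tilde E_\sch f)\big]\le\langle u,Qx\rangle\le\lambda\langle u,x\rangle=\lambda\Ent^\Phi(f).
\end{equation}
Letting $\lambda\downarrow\|Q\|_{\op}$ proves part~2.

For part~1, normalize so that $\sum_Sw_S=1$, and let $\sch$ be a single block with law $w$. Then $Q=\sum_Sw_S\Pi_S$ has norm $1-\alpha(w)$. Jensen's inequality gives $\Ent^\Phi(E_Sf)\le\Ent^\Phi(\tilde E_Sf)$ for every block, irreducible or not. So \eqref{eq:final} implies part~1.

It remains to prove sharpness, for which $A$ may be any comparison matrix. Write $Z=M^{-1/2}G$ with $G$ a standard Gaussian vector. Given the other coordinates, $(Z_u,Z_v)$ is a Gaussian pair with correlation $a_{uv}$. Nelson's theorem \cite{Nel73} states that such a pair satisfies \eqref{eq:hyper} with $a=a_{uv}$. Hence $\rvar\le\rent\le a_{uv}$. For $x\in\R^n$, let $f_x=\langle x,G\rangle$ in the variance case, and $f_x=\exp(\langle x,G\rangle-\|x\|^2/2)$ in the entropy case. Since $Z_j=\langle\xi_j,G\rangle$, we have $E_Sf_x=f_{\Pi_Sx}$. Also $\Ent^\Phi(f_x)$ equals $\|x\|^2$ or $\|x\|^2/2$, respectively. Equality therefore holds when $x$ is a top eigenvector of $Q$.
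\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
By continuity, we may again assume that $A$ has positive off-diagonal entries. Let $v$ be a positive vector with $Av=\theta v$. Then $K_Sv=v-(1-\theta)[M_S^{-1}]v$, and $M_S^{-1}\ge I$ entrywise. Hence $(K_Sv)_i\le\theta v_i$ for $i\in S$. Moreover, $K_S$ is nonnegative and leaves the entries of any vector outside $S$ unchanged. We use the fact that a nonnegative matrix $K$ with $Kv\le cv$ has spectral radius at most $c$.

If $\sum_Sw_S=1$, then $\sum_Sw_SK_Sv\le(1-(1-\theta)w_*)v$. This matrix is similar to $\sum_Sw_S\Pi_S$, so $\alpha(w)\ge(1-\theta)w_*$.

Now let $S_1,\dots,S_k$ cover $V$. By induction on $j$, the vector $K_{S_j}\cdots K_{S_1}v$ is at most $v$ everywhere and at most $\theta v$ on $S_1\cup\dots\cup S_j$. Thus $K_{S_k}\cdots K_{S_1}v\le\theta v$, and the same holds for the reversed schedule. The matrix $\Pi_\sch^\top\Pi_\sch$ is similar to $K_{S_1}\cdots K_{S_k}K_{S_k}\cdots K_{S_1}$, so its norm is at most $\theta^2$.
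\end{proof}

\paragraph{Recovering Theorem~\ref{thm:LL}.}
Give weight $1/m$ to each $S_a=T_a\cup(V\setminus T)$. On functions of $X_T$, the operator $E_{S_a}$ is the update of $T_a$ under the marginal law. The matrix $\sum_a(I-\Pi_{S_a})=\sum_a(I-P_{T\setminus T_a})$ equals $mI$ on $\ker P_T$. The map $\xi_j\mapsto C^{-1/2}e_j$ is an isometry from $\ran P_T$ to $\R^T$, and it carries this matrix to
\[
\sum_aC^{1/2}[C_{T_a}^{-1}]C^{1/2}=C^{1/2}D^{-1}C^{1/2}.
\]
Therefore $\alpha(w)=\lambda_{\min}(D^{-1/2}CD^{-1/2})/m$.

\section{Application: Entropy factorization for the $O(N)$ model}

\subsection{Proof of Theorem~\ref{thm:ON}}

The local input is the following lemma. The same bound for $\rvar$ was proved in \cite{LL26}.

\begin{lemma}\label{lem:two-spin}
Let $b,b'\in\R^N$ and $\kappa\in\R$. If $(Y,Y')$ has law proportional to $e^{b\cdot y+b'\cdot y'+\kappa y\cdot y'}\,d\omega(y)\,d\omega(y')$, then $\rent(Y,Y')\le|\kappa|/N$.
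\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:ON}]
After all sites except $x,y$ are pinned, the remaining pair has the form in Lemma~\ref{lem:two-spin} with $\kappa=J_{xy}$. All blocks are irreducible, since $\mu$ is equivalent to a product measure. So Theorem~\ref{thm:main} and Corollary~\ref{cor:theta} apply with $A=\Jabs/N$.

A point mass has infinite relative entropy, so we use the same warm start as \cite{LL26}. Let $\nu_h\propto e^{h\cdot u}d\omega(u)$ and $R_x=\sum_y|J_{xy}|$, and note that $\sum_xR_x\le n\|\Jabs\|_{\op}<nN$. Given the past, an update at $x$ produces a spin whose law is at most $e^{2R_x}\nu_{h_x}$. Fix a sequence of updates that contains every site, and consider the last update of each site, in time order. The final configuration has law at most $e^{2nN}\prod_x\nu_{h_x}$. Also $\prod_x\nu_{h_x}\le e^{nN}\mu$. The relative entropy of the final law with respect to $\mu$ is therefore at most $3nN$.

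For scans, the claim now follows from \eqref{eq:scan} and Pinsker's inequality. For Glauber dynamics, the first $\lceil n\log(2n/\delta)\rceil$ steps visit every site except with probability at most $\delta/2$. Condition on any sequence of sites that does so. By \eqref{eq:AT} and convexity, each further step multiplies relative entropy by at most $1-(1-\theta)/n$. After the stated number of steps it is at most $\delta^2/2$. Pinsker's inequality then bounds the conditional distance by $\delta/2$.
\end{proof}

\subsection{Proof of the local inequality}

For a bounded function $\psi$, let $\nu_{h,\psi}$ be the probability measure proportional to $e^{h\cdot u+\psi(u)}d\omega(u)$, and let $U$ denote the spin.

\begin{lemma}\label{lem:mean}
Let $\psi:\R^N\to\R$ be smooth with $\|\nabla\psi\|\le\ell$. Then, for every $h\in\R^N$,
\[
\big\|\E_{\nu_{h,\psi}}U-\E_{\nu_h}U\big\|\le\frac{\ell}{N}.
\]
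\end{lemma}

Replacing $\psi$ by $\varepsilon\psi$ and letting $\varepsilon\to0$ gives the covariance bound of \cite{LL26}. That bound cannot simply be integrated in $\varepsilon$, because the intermediate measures are not of the form $\nu_h$. Granting Lemma~\ref{lem:mean} for the moment, we obtain the two-site estimate.

\begin{proof}[Proof of Lemma~\ref{lem:two-spin}]
For a function $\psi$ on the sphere, let $[\psi]$ be the infimum of $\sup\|\nabla\tilde\psi\|$ over its smooth extensions $\tilde\psi$ to $\R^N$. Then $\osc\psi\le2[\psi]$. In the notation of Lemma~\ref{lem:criterion}, $\log Ke^\psi$ has the smooth extension $z\mapsto\log\E_{\nu_{b'+\kappa z}}e^\psi$. Its gradient is
\[
\kappa\big(\E_{\nu_{h,\psi}}U-\E_{\nu_h}U\big),\qquad h=b'+\kappa z .
\]
This has norm at most $2|\kappa|$ for every bounded $\psi$, and at most $|\kappa|[\psi]/N$ by Lemma~\ref{lem:mean}. The same applies to $K^*$, so Lemma~\ref{lem:criterion} gives the result.
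\end{proof}

It remains to prove the bound on the mean.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Write $h=te$ with $t\ge0$ and $\|e\|=1$, and put $G(z)=e^{h\cdot z+\psi(z)}$. For $r\ge0$, let $\E_r$ denote expectation under the probability measure proportional to $G(ru)\,d\omega(u)$. Define
\[
F(r)=\int G(ru)\,d\omega(u),\qquad\bm(r)=\E_rU .
\]
The divergence theorem on the ball of radius $r$ gives
\[
r^{N-1}F(r)\bm(r)=\int_0^r\varrho^{N-1}\int\nabla G(\varrho u)\,d\omega(u)\,d\varrho .
\]
Differentiate this identity and use $F'/F=\E_r[U\cdot(h+\nabla\psi(rU))]$. For $r>0$ we get
\begin{equation}\label{eq:riccati}
\bm'+\frac{N-1}{r}\bm=h-(h\cdot\bm)\bm+\E_r\big[\nabla\psi(rU)-(U\cdot\nabla\psi(rU))\,\bm\big].
\end{equation}

\emph{The unperturbed mean.}
When $\psi=0$, the mean is $q(r)e$ by symmetry. The function $q$ takes values in $[0,1)$ and is nondecreasing, since $q(0)=0$ and $q'$ is $t$ times a variance. Equation \eqref{eq:riccati} becomes $(r^{N-1}q)'=r^{N-1}t(1-q^2)$. Integrating and using monotonicity gives
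\begin{equation}\label{eq:q}
q(r)\ge\frac{tr}{N}\big(1-q(r)^2\big).
\end{equation}

\emph{A differential inequality.}
Let $d(r)=\|\bm(r)-q(r)e\|$. At a radius where $d>0$, put
\[
c=\frac{\bm-qe}{d},\qquad y=c\cdot\bm\in(-1,1).
\]
Subtract the unperturbed equation from \eqref{eq:riccati}, and take the inner product with $c$. The left side becomes $d'+(N-1)d/r$. Since $h\cdot\bm=tq+d\,(h\cdot c)$ and $c\cdot qe=y-d$, the quadratic terms contribute
\[
-\big(tq+d\,(h\cdot c)\big)y+tq(y-d)=-d\big((h\cdot c)y+tq\big)\le td\,(|y|-q).
\]
The last term of \eqref{eq:riccati} contributes $\E_r[(c-yU)\cdot\nabla\psi(rU)]$. As in \cite{LL26}, we bound it by Cauchy--Schwarz, using $\E_r\|c-yU\|^2=1-y^2$. Altogether,
\begin{equation}\label{eq:diffineq}
d'+\frac{N-1}{r}d\le td\,(|y|-q)+\ell\sqrt{1-y^2}.
\end{equation}

\emph{The barrier.}
Fix $L>\ell$. Expanding at the origin gives $d(r)=r\|\nabla\psi(0)\|/N+O(r^2)$, so $d(r)<Lr/N$ for small $r>0$. Suppose that equality first occurs at some $r\in(0,1]$. There $d'\ge L/N$, so the left side of \eqref{eq:diffineq} is at least $L$.

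If $|y|\le q$, then the right side is at most $\ell<L$, a contradiction. If $|y|>q$, then \eqref{eq:q} gives $td=Ltr/N\le Lq/(1-q^2)$. The right side is then strictly less than
\[
L\Big(\frac{q(|y|-q)}{1-q^2}+\sqrt{1-y^2}\Big)
=L\,\frac{q|y|+(1-q^2)\sqrt{1-y^2}-q^2}{1-q^2}\le L.
\]
The last inequality is Cauchy--Schwarz, since $q^2+(1-q^2)^2\le1$. This is again a contradiction. Hence $d(1)<L/N$, and letting $L\downarrow\ell$ completes the proof.
\end{proof}

\section{Application: Bounded interactions}

Here the seminorm in Lemma~\ref{lem:criterion} is the oscillation itself. The required contraction is Birkhoff's theorem \cite{Bir57}, and we include its short proof.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
All blocks are irreducible, so it suffices to verify \eqref{eq:local}. Pin the sites other than $u,v$ to $\tau$, and put $\Delta=\Delta_{uv}$. If $\Delta=0$, the two spins are independent and Lemma~\ref{lem:criterion} applies with $a=0$. Assume $\Delta>0$.

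For a bounded $\psi$, a spin $x$ at $u$, and $r\in[0,1]$, let $\nu_{x,r}\propto e^{\mathcal H(x,\cdot,\tau)+r\psi}\pi_v$. Then
\[
\log Ke^\psi(x)-\log Ke^\psi(x')=\int_0^1\big(\E_{\nu_{x,r}}\psi-\E_{\nu_{x',r}}\psi\big)\,dr .
\]
The density $g=d\nu_{x,r}/d\nu_{x',r}$ has mean $1$ and takes values in some interval $[c,ce^\Delta]$. Bounding the convex function $(g-1)_+$ by its chord on this interval, we get
\[
\|\nu_{x,r}-\nu_{x',r}\|_{\mathrm{TV}}\le\frac{(1-c)(ce^\Delta-1)}{c(e^\Delta-1)}\le\frac{(e^{\Delta/2}-1)^2}{e^\Delta-1}=\tanh(\Delta/4).
\]
Hence $\osc\log Ke^\psi\le\tanh(\Delta/4)\osc\psi$, and the same holds for $K^*$. Lemma~\ref{lem:criterion} gives $\rent_{\mu^\tau}(X_u,X_v)\le a_{uv}$, as required.
\end{proof}

\begin{thebibliography}{BCC+22}
\small

\bibitem[AG76]{AG76} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4, 1976.

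\bibitem[AKV24]{AKV24} N.~Anari, F.~Koehler, and T.-D.~Vuong. Trickle-down in localization schemes and applications. \emph{STOC}, 2024.

\bibitem[AP23]{AP23} V.~L.~Alev and O.~Parzanchevski. Sequential sweeps and high dimensional expansion. arXiv:2312.02089.

\bibitem[BB19]{BB19} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.

\bibitem[BCC+22]{BCC+22} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. \emph{Electron. J. Probab.} 27, 2022.

\bibitem[BG18]{BG18} S.~Beigi and A.~Gohari. $\Phi$-entropic measures of correlation. \emph{IEEE Trans. Inform. Theory} 64, 2018. arXiv:1611.01335.

\bibitem[Bir57]{Bir57} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 1957.

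\bibitem[BLO26]{BLO26} M.~Boban, A.~Li, and S.~Oveis Gharan. Rank-1-perturbed trickledown theorems: Mixing time of Glauber dynamics for the Sherrington--Kirkpatrick model up to $\beta\le\frac12+\varepsilon$. arXiv:2609.13138.

\bibitem[Boy74]{Boy74} D.~W.~Boyd. The power method for $\ell^p$ norms. \emph{Linear Algebra Appl.} 9, 1974.

\bibitem[BR26]{BR26} A.~Blanca and M.~T.~Rafid. Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy. arXiv:2609.05750.

\bibitem[CC09]{CC09} E.~A.~Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 2009.

\bibitem[CCP25]{CCP25} P.~Caputo, Z.~Chen, and D.~Parisi. Factorizations of relative entropy using stochastic localization. arXiv:2503.19419.

\bibitem[CL26]{CL26} X.~Chen and K.~Liu. Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis. arXiv:2609.19514.

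\bibitem[CMS25]{CMS25} P.~Caputo, F.~M\"unch, and J.~Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. \emph{Trans. Amer. Math. Soc.}, 2025.

\bibitem[CMT15]{CMT15} P.~Caputo, G.~Menz, and P.~Tetali. Approximate tensorization of entropy at high temperature. \emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.

\bibitem[CP21]{CP21} P.~Caputo and D.~Parisi. Block factorization of the relative entropy via spatial mixing. \emph{Comm. Math. Phys.} 388, 2021.

\bibitem[CS24]{CS24} P.~Caputo and J.~Salez. Entropy factorization via curvature. arXiv:2407.13457.

\bibitem[Edm70]{Edm70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, 1970.

\bibitem[GHT21]{GHT21} A.~Gautier, M.~Hein, and F.~Tudisco. The global convergence of the nonlinear power method for mixed-subordinate matrix norms. \emph{J. Sci. Comput.} 88, 2021.

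\bibitem[GZ26]{GZ26} H.~Guo and X.~Zhang. Approximating spin systems on planar graphs. arXiv:2608.06172.

\bibitem[Kas11]{Kas11} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.} 5, 2011. arXiv:0911.1983.

\bibitem[KN16]{KN16} K.~Kirkpatrick and T.~Nawaz. Asymptotics of mean-field $O(N)$ models. \emph{J. Stat. Phys.} 165, 2016.

\bibitem[LL26]{LL26} J.~Leake and A.~Li. Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228.

\bibitem[LO25]{LO25} J.~Leake and S.~Oveis Gharan. Trickle-down theorems via $\mathcal C$-Lorentzian polynomials II: pairwise spectral influence and improved Dobrushin's condition. arXiv:2510.06549.

\bibitem[Lov83]{Lov83} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, Springer, 1983.

\bibitem[Mar19]{Mar19} K.~Marton. Logarithmic Sobolev inequalities in discrete product spaces. \emph{Combin. Probab. Comput.} 28, 2019.

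\bibitem[Nel73]{Nel73} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12, 1973.

\bibitem[Opp18]{Opp18} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.

\end{thebibliography}
\end{document}
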